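\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}

\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\cC{\mathsf{c}}
\newcommand\On[1]{\mathcal{O}_{#1}}
\newcommand\atom[1]{\langle #1\rangle}
\newcommand\Sp{\mathcal{S}p}
\newcommand\Pre{\mathcal{P}re}
\newcommand\St{\mathcal{S}t}
\newcommand\F{\mathcal{F}}
\newcommand\Lat{\mathcal{L}}
\newcommand\NN{\mathbf{N}}
\newcommand\B{\mathrm{B}}
\newcommand\Sd{\mathrm{Sd}}
\newcommand\gp{\mathrm{gp}}
\newcommand\spe{\operatorname{sp}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Cyl{\operatorname{Cyl}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Strict $\Z$-categories model spectra]
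{Strict $\Z$-categories and directed complexes model spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that connected strict $\Z$-categories, which are strict higher categories with cells in all integer dimensions, model the $(\infty,1)$-category of spectra, and that so do unbounded augmented directed complexes. It is essential not to choose a base point: pointed strict $\Z$-categories only model the derived category of $\Z$. We then eliminate the nerve from the statement. The $(\infty,1)$-category of finite spectra is obtained by inverting the quasi-isomorphisms in an explicit category of chain complexes with bases, whose morphisms are given by matrices with non-negative entries.
\end{abstract}

\subjclass[2020]{18N30, 18N55, 18G35, 55P42, 55U15}
\keywords{strict $\Z$-categories, augmented directed complexes, spectra, Street's nerve, quasi-isomorphisms}

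\maketitle

\section*{Introduction}

Strict algebraic structures can carry all of homotopy theory, provided that their cells are not required to be invertible. The first instance is Quillen's theorem that small categories model homotopy types~\cite{Illusie}, later refined by Thomason~\cite{Thomason}. Gagna~\cite{Gagna}, proving conjectures of Ara and Maltsiniotis~\cite{e}, extended it to strict $n$-categories, $1\le n\le\infty$, and to the augmented directed complexes of Steiner~\cite{Steiner}. Thus a chain complex determines a homotopy type as soon as it is given an augmentation and a notion of positive chain, and every homotopy type arises in this way. The model structure on strict $n$-categories conjectured in~\cite{nThomason} is the subject of the recent preprint~\cite{OpenAI}.

All these results concern unstable homotopy theory. There is a natural candidate for a stable counterpart, namely the $\Z$-categories, which have cells in every dimension $i\in\Z$. Lessard~\cite{Lessard} introduced them in order to describe Kan's spectra~\cite{Kan} as pointed \emph{weak} $\Z$-groupoids, and Kern~\cite{Kern} related pointed weak $\Z$-categories to categorical spectra. The strict version looks hopeless at first. By the Eckmann--Hilton argument, a pointed connected strict $\Z$-category is a commutative monoid, and we shall see that such objects model only chain complexes (Theorem~\ref{thm:pointed}). The stable homotopy category, on the other hand, is not an algebraic triangulated category~\cite{Schwede}.

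The aim of this paper is to show that the whole obstruction lies in the base point. Call a $\Z$-category connected if any two of its cells have the same sources and targets in all sufficiently low dimensions. These sources and targets need not be identities. We attach a spectrum to every connected strict $\Z$-category, and we prove that this functor exhibits the $(\infty,1)$-category of all spectra as a localisation of the category of connected strict $\Z$-categories (Theorem~\ref{thm:main}). One may even require all the cells above a fixed dimension to be identities. The same result holds for unbounded augmented directed complexes (Theorem~\ref{thm:complexes}).

In these statements, as in the unstable ones, the weak equivalences are defined through a nerve. Our second result does without it. Consider unbounded chain complexes with a loop-free basis which is finite, except for a tail of two generators $\bot_i$, $\top_i$ in each degree $i\ll0$, these being the sources and targets of all the other generators. Take as morphisms the chain maps with non-negative matrices that fix $\bot_i$ and $\top_i$ for $i\ll0$. We prove that \emph{inverting the quasi-isomorphisms in this category gives the $(\infty,1)$-category of finite spectra} (Theorem~\ref{thm:finite}). The sphere spectrum is the tail alone, in degrees $i\le0$. In particular the stable homotopy groups of spheres are groups of fractions of non-negative integer matrices. Directed unions of such complexes give in the same way the $H\Z$-local spectra, which include all the bounded below ones (Theorem~\ref{thm:local}). We do not construct a model structure or a smash product on these categories.

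For the first result we follow the strategy of Fritsch and Latch~\cite{FL} and of Gagna, which consists in resolving a simplicial set by the nerve of a poset. Nerves of posets are not stable under suspension, so that the resolutions of the successive terms of a spectrum have to be glued. We do this with directed mapping cylinders, which preserve loop-freeness and leave unchanged the Hom $\infty$-categories already built. For the second result we also need the homology of the nerve of a Steiner complex. This is an instance of the homological coherence studied by Guetta~\cite{Guetta}, and it is closely related to Campion's pasting theorem~\cite{Campion}. We give a direct proof in the last section.

We use the following terminology. All $n$-categories, $\infty$-categories and $\Z$-categories are small and strict. We denote by $\Sp$ the $(\infty,1)$-category of spectra and by $\mathcal D(\Z)$ the derived $(\infty,1)$-category of $\Z$. Localisations are always taken in the $(\infty,1)$-categorical sense, and a functor $\mathcal C\to\mathcal D$ \emph{is a localisation} if it induces an equivalence $\mathcal C[W^{-1}]\to\mathcal D$, where $W$ is the class of the arrows that it inverts. We use two standard facts. Localisation commutes with filtered colimits of categories with weak equivalences. Two functors that preserve weak equivalences, and whose composites are related to the identities by zig-zags of natural weak equivalences, induce inverse equivalences on localisations.

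\section{Simplicial preliminaries}

\begin{paragr}\label{par:P}
There are an endofunctor $P$ of simplicial sets and a natural weak equivalence $\gamma\colon PX\to X$ such that $PX$ is always the nerve of a poset. One can take $P=\Sd^2i_!i^*$, where $i^*X$ is the underlying semi-simplicial set of $X$ and $i_!$ is left adjoint to $i^*$ (see~\cite{FL} and~\cite[\S1]{Gagna}). A vertex of $X$ is a vertex of $i_!i^*X$, so it has a natural lift to $PX$.
\end{paragr}

\begin{paragr}
The \emph{suspension} of a simplicial set $X$ is $SX=(X\star\Delta^0)\amalg_X\Delta^0$, where $\star$ is the join. We write $\top$ for the vertex of the cone and $\bot$ for the vertex onto which $X$ is collapsed. The realisation of $SX$ is the unreduced suspension of that of $X$.

A \emph{prespectrum} $X$ is a sequence $(X_m)_{m\ge0}$ of simplicial sets, with maps $SX_m\to X_{m+1}$ and a chosen vertex of $X_0$. Prespectra form a category $\Pre$, in which products are computed level by level. Its initial object $D=(S^m\Delta^0)_m$ has weakly contractible terms. A \emph{level equivalence} is a morphism which is a weak equivalence for every $m$.

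We call $X$ \emph{reduced} if each $D_m\to X_m$ is constant. A reduced prespectrum is a sequential spectrum for Kan's reduced suspension $SX_m/S\Delta^0$, whose realisation is $S^1\wedge|X_m|$. For any $X$, the morphism $D\to X\times D$ is injective and $\overline X_m=(X_m\times D_m)/D_m$ defines a reduced prespectrum. We denote by $\spe(X)$ the associated object of $\Sp$. We have
\[
\pi_i\spe(X)=\varinjlim_m\pi_{i+m}(X_m)
\quad\text{and}\quad
H_i\spe(X)=\varinjlim_m\widetilde H_{i+m}(X_m).
\]
\end{paragr}

\begin{lemma}\label{lem:pre}
The functor $\spe\colon\Pre\to\Sp$ is a localisation. If $X'$ denotes the prespectrum $(X_{m+1})_m$, with the image of $\bot$ as chosen vertex, then $\spe(X')$ is naturally equivalent to the suspension of $\spe(X)$.
\end{lemma}

\begin{proof}
There are natural level equivalences $X\leftarrow X\times D\to\overline X$ and, if $X$ is reduced, $\overline X\to X$. So it is enough to consider reduced prespectra. Realisation and singular complex give an adjunction between these and sequential spectra of spaces, whose unit and counit are level equivalences. Sequential spectra model $\Sp$~\cite[\S2]{BF}, whence the first assertion. For the second, the morphism $D\to D'$ induces a natural level equivalence from $\overline{X'}$ to $(\overline X_{m+1})_m$.
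\end{proof}

\section{Recollections on Steiner's theory}

\begin{paragr}\label{par:nu}
An \emph{augmented directed complex} is a chain complex $K$ of abelian groups in non-negative degrees, with an augmentation $e\colon K_0\to\Z$ and, in each $K_i$, a submonoid of \emph{positive} chains. Morphisms preserve all this structure.

The cells of the $\infty$-category $\nu K$ are the tables $x=(x^0_i,x^1_i)_{i\ge0}$ of positive chains $x_i^\eps\in K_i$, almost all zero, such that
\[
dx^\eps_{i+1}=x^1_i-x^0_i\quad\text{and}\quad e(x^\eps_0)=1 .
\]
Such a table is a $j$-cell if it vanishes in degrees $>j$; its \emph{top entry} is then $x_j^0=x_j^1$. The source $s_jx$ and the target $t_jx$ are the $j$-cells which agree with $x$ in degrees $<j$ and have top entries $x^0_j$ and $x^1_j$. A composite $x'\ast_jx$ agrees with $x$ and $x'$ in degrees $<j$, has entries $(x^0_j,x'^1_j)$ in degree $j$, and is the sum $x+x'$ in degrees $>j$. The functor $\nu$ has a left adjoint $\lambda$. The group $(\lambda A)_i$ is generated by the $i$-cells of $A$, with relations turning compositions into sums.
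\end{paragr}

\begin{paragr}\label{par:basis}
A \emph{basis} of $K$ is a graded basis of the underlying groups which generates the submonoids of positive chains. Any chain $z$ is then uniquely a difference $z_+-z_-$ of positive chains with disjoint supports. The \emph{atom} $\atom b$ of a basis element $b$ of degree $|b|$ is the table which vanishes in degrees $>|b|$ and satisfies
\[
\atom b^0_{|b|}=\atom b^1_{|b|}=b,\qquad
\atom b^0_{i-1}=(d\atom b^0_i)_-,\qquad
\atom b^1_{i-1}=(d\atom b^1_i)_+\quad(i\le|b|).
\]
For basis elements of degree $>i$, we write $b\to_ib'$ if the supports of $\atom b^1_i$ and $\atom{b'}^0_i$ meet. The basis is \emph{loop-free} if no relation $\to_i$ has a directed cycle, and \emph{unital} if $e\atom b^\eps_0=1$ for all $b$ and $\eps$. A \emph{Steiner complex} is a complex with a unital loop-free basis, possibly empty. It is \emph{finite} if its basis is finite.

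If a $|b|$-cell has top entry $b$, and if its two entries in each lower degree have disjoint supports, then it is the atom of $b$. In a Steiner complex the chains $\atom b_i^\eps$, $i\le|b|$, are non-zero. Every Steiner complex is the directed union of its finite subcomplexes spanned by subsets of the basis.
\end{paragr}

\begin{thm}[Steiner]\label{thm:Steiner}
If $K$ is a Steiner complex, then the counit $\lambda\nu K\to K$ is an isomorphism and $\nu K$ is freely generated, in the sense of polygraphs, by the atoms.
\end{thm}

\begin{proof}
See Theorems~5.6 and~6.1 of~\cite{Steiner}.
\end{proof}

\begin{paragr}\label{par:nerves}
We write $\cC X$ for the normalised chain complex of a simplicial set $X$, with the non-degenerate simplices as basis. The orientals $\On p=\nu\cC\Delta^p$ define the \emph{Street nerve} $(NA)_p=\Hom(\On p,A)$. Maps $X\to N\nu K$ correspond to morphisms $\cC X\to K$. A \emph{Thomason equivalence} is an $\infty$-functor whose nerve is a weak equivalence.

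We denote by $\tau_r$ the left adjoint to the inclusion of $r$-categories into $\infty$-categories, $\tau_\infty$ being the identity. For $r\ge1$ it keeps the objects and applies $\tau_{r-1}$ to each Hom. In particular it commutes with taking full subcategories.

An $r$-category $A$, with $r$ finite, has another nerve $\B A$, the diagonal of its multisimplicial nerve. It is the constant simplicial set $A$ if $r=0$, and in general
\[
(\B A)_p=\coprod_{a_0,\dots,a_p}\ \prod_{l=1}^p\B\bigl(\Hom_A(a_{l-1},a_l)\bigr)_p .
\]
\end{paragr}

\begin{thm}[Ara--Maltsiniotis]\label{thm:AM}\leavevmode
\begin{enumerate}
\item[(a)] Let $Y$ be the nerve of a poset. Then $\cC Y$ is a Steiner complex, the unit $Y\to N\nu\cC Y$ induces a bijection between $\infty$-functors $\nu\cC Y\to A$ and maps $Y\to NA$, and $Y\to N\tau_r\nu\cC Y$ is a weak equivalence for $1\le r\le\infty$.
\item[(b)] An $\infty$-functor which is bijective on objects and a Thomason equivalence on each Hom is a Thomason equivalence.
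\item[(c)] For finite $r$, the nerves $N$ and $\B$ define isomorphic functors from $r$-categories to the homotopy category of simplicial sets.
\end{enumerate}
\end{thm}

\begin{proof}
For (a) see~\cite[\S\S8--10]{e}, or~\cite{Gagna} for another proof of the last assertion. For (b) and (c) see~\cite[\S6 and \S3]{nerves}.
\end{proof}

\begin{lemma}\label{lem:homotopy}
A morphism $K\otimes\cC\Delta^1\to L$ induces a simplicial homotopy between the two corresponding maps $N\tau_r\nu K\to N\tau_r\nu L$, for $1\le r\le\infty$.
\end{lemma}

\begin{proof}
The Gray tensor product of $\infty$-categories satisfies $\lambda(A\otimes A')\cong\lambda A\otimes\lambda A'$, $\tau_r(A\otimes A')\cong\tau_r(\tau_rA\otimes A')$ and $\On p\otimes\On q\cong\nu(\cC\Delta^p\otimes\cC\Delta^q)$ (see~\cite[Appendix~A]{joint}). The first two properties give an $\infty$-functor $h\colon\tau_r\nu K\otimes\On1\to\tau_r\nu L$. The homotopy sends a $p$-simplex $(x,\varphi)$ to the composite of $h\circ(x\otimes\On\varphi)$ with the Alexander--Whitney diagonal $\On p\to\On p\otimes\On p$.
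\end{proof}

\section{Suspensions and cylinders}

\begin{paragr}
The \emph{suspension} $\Sigma A$ of an $\infty$-category has two objects $\bot$ and $\top$, with $\Hom(\bot,\top)=A$, $\Hom(\top,\bot)$ empty, and only identities as endomorphisms. The suspension $\Sigma K$ of an augmented directed complex has basis $\{\bot,\top\}$ in degree $0$, with $e(\bot)=e(\top)=1$, and is $K_i$ in degree $i+1$. Its differential is that of $K$, extended by $dz=e(z)(\top-\bot)$ for $z\in K_0$. If $K$ is a Steiner complex then so is $\Sigma K$, and $\nu\Sigma K=\Sigma\nu K$ by Theorem~\ref{thm:Steiner}.

We have $\cC SX=\Sigma\cC X$. The quotient map $\Delta^{p+1}\to S\Delta^p$ therefore gives an $\infty$-functor $\On{p+1}\to\Sigma\On p$, and these induce a natural map $SNA\to N\Sigma A$. A finer version of the next result, for $A$ of the form $\nu K$, is due to Ozornova and Rovelli~\cite{OR}.
\end{paragr}

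\begin{prop}\label{prop:susp}
The map $SNA\to N\Sigma A$ is a weak equivalence for every $\infty$-category $A$.
\end{prop}

\begin{proof}
Both sides send Thomason equivalences to weak equivalences, by Theorem~\ref{thm:AM}(b). Let $E$ be the poset whose nerve is $PNA$. By Theorem~\ref{thm:AM}(a) there are Thomason equivalences $A\leftarrow\nu\cC NE\to E$, so we may assume that $A=E$.

A simplex of $N\Sigma E$ with $p+1$ vertices equal to $\bot$ and $q+1$ equal to $\top$ is an order-preserving map $[p]\times[q]^{\mathrm{op}}\to E$. These maps form a bisimplicial set. Since $\Delta^{p+1+q}=\Delta^p\star\Delta^q$, the realisation of $N\Sigma E$ is the unreduced suspension of the realisation of this bisimplicial set. In this description, $SNE$ corresponds to the maps which are constant in the second variable. For each $q$, the diagonal from $E$ to the poset of maps $[q]^{\mathrm{op}}\to E$ has an adjoint, so its nerve is a weak equivalence. The result follows.
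\end{proof}

\begin{paragr}
Let $L$ be a Steiner complex and $K$ a subcomplex spanned by part of the basis. Call the basis elements of $K$ \emph{old} and the other ones \emph{new}. We say that $K\to L$, or any isomorphic arrow, is a \emph{cofibration} if for every new $b$ the chains
\[
\atom b^\eps_i\quad\text{with}\quad\eps\equiv i \pmod 2
\]
are supported on new elements. Cofibrations are stable under composition, and the inclusion $K\to K\oplus K'$ of a summand is a cofibration.
\end{paragr}

\begin{lemma}\label{lem:pushout}
Let $K\to L$ be a cofibration and $K\to K'$ any morphism of Steiner complexes. Then the pushout $L'=L\amalg_KK'$ is a Steiner complex, $K'\to L'$ is a cofibration, and $\nu$ preserves this pushout.
\end{lemma}

\begin{proof}
The basis of $K'$ and the new elements of $L$ form a basis of $L'$. Let $b$ be new. In each degree $<|b|$, one entry of $\atom b$ is supported on new elements, and the map $L\to L'$ does not change the new part of a chain. So the two entries of the image of $\atom b$ still have disjoint supports, and this image is the atom of $b$ in $L'$. Hence $L'$ is unital and the condition defining cofibrations holds.

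For $i$ even there is no relation $\to_i$ from an old element to a new one, and for $i$ odd there is none from a new element to an old one. The relations among new elements are those of $L$, and the relations among old ones are those of $K'$. So $L'$ is loop-free.

By Theorem~\ref{thm:Steiner}, $\nu L$ and $\nu L'$ are obtained from $\nu K$ and $\nu K'$ by freely adjoining the new atoms in order of increasing degree. Since these atoms correspond to each other, $\nu$ preserves the pushout.
\end{proof}

\begin{paragr}\label{par:cyl}
Let $\Lambda$ be the poset $0\leftarrow\bullet\to1$, or its nerve, and let $\ell_v$ be its edge $\bullet\to v$, for $v=0,1$. Let $K$ be a Steiner complex and $a$ a basis element of $K$. In $K\otimes\cC\Lambda$ we have
\[
\atom{a\otimes\ell_v}^\eps_i=\atom a^\eps_{i-1}\otimes\ell_v+
\begin{cases}
\atom a^\eps_i\otimes\bullet&\text{if }\eps\equiv i\pmod 2,\\
\atom a^\eps_i\otimes v&\text{otherwise,}
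\end{cases}
\]
where $\atom a^\eps_{-1}=0$. Indeed, the formula $d(z\otimes\ell_v)=dz\otimes\ell_v+(-1)^{|z|}z\otimes(v-\bullet)$ shows that the right-hand side is a cell, and its entries in degrees $\le|a|$ have disjoint supports.

Sort the basis into three classes: the $a\otimes\bullet$, the $a\otimes\ell_v$, and the $a\otimes v$. A relation $\to_i$ between different classes goes forwards in this list if $i$ is even and backwards if $i$ is odd. Inside the second class it comes from $\to_{i-1}$ in $K$, and inside the other two from $\to_i$. Therefore $K\otimes\cC\Lambda$ is a Steiner complex, and the inclusion of $(K\otimes0)\oplus(K\otimes1)$ is a cofibration.

The \emph{cylinder} $\Cyl(L_0\leftarrow K\to L_1)$ of a span of Steiner complexes is the pushout of this cofibration along $K\oplus K\to L_0\oplus L_1$. It is a Steiner complex by Lemma~\ref{lem:pushout}. Its \emph{halves} are the subcomplexes $M_v=(K\otimes\bullet)\oplus(K\otimes\ell_v)\oplus L_v$. The cylinder of a span $Y_0\leftarrow Y\to Y_1$ of simplicial sets is defined in the same way from $Y\times\Lambda$.

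Suppose given a morphism from the span $\cC Y_0\leftarrow\cC Y\to\cC Y_1$ to $L_0\leftarrow K\to L_1$. The Alexander--Whitney map $\cC(Y\times\Lambda)\to\cC Y\otimes\cC\Lambda$ is positive and is the identity over the vertices of $\Lambda$, so it induces a map
\[
\Cyl(Y_0\leftarrow Y\to Y_1)\to N\nu\Cyl(L_0\leftarrow K\to L_1).
\]
\end{paragr}

\begin{prop}\label{prop:cyl}
In this situation, let $M=\Cyl(L_0\leftarrow K\to L_1)$.
\begin{enumerate}
\item[(a)] Each $\nu L_v$ is a full subcategory of $\nu M$.
\item[(b)] Let $1\le r\le\infty$. If $Y\to N\tau_r\nu K$ and both maps $Y_v\to N\tau_r\nu L_v$ are weak equivalences, then so is $\Cyl(Y_0\leftarrow Y\to Y_1)\to N\tau_r\nu M$.
\end{enumerate}
\end{prop}

\begin{proof}
The augmentations give a morphism $M\to\cC\Lambda$, hence an $\infty$-functor $\nu M\to\Lambda$. Every cell is a composite of atoms. It follows that the preimages of $v$, of $\bullet$ and of the subposet $\{\bullet,v\}$ are $\nu L_v$, $\nu K$ and $\nu M_v$. These are therefore full subcategories, which proves (a).

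The same description holds after applying $\tau_r$. The image in $\Lambda$ of an oriental is totally ordered, so $N\tau_r\nu M$ is the union of the two subobjects $N\tau_r\nu M_v$, whose intersection is $N\tau_r\nu K$. By the gluing lemma, it remains to show that $N\tau_r\nu L_v\to N\tau_r\nu M_v$ is a weak equivalence.

Let $f\colon M_v\to L_v$ be the retraction which vanishes on $K\otimes\ell_v$ and is the given morphism on $K\otimes\bullet$. Define $h\colon M_v\otimes\cC\Delta^1\to M_v$ to be the identity over the vertex $0$ and $f$ over the vertex $1$. Over the edge, let it send $a\otimes\bullet$ to $a\otimes\ell_v$ and the other basis elements to $0$. The formula for $d(z\otimes\ell_v)$ shows that $h$ is a chain map. It is positive, so Lemma~\ref{lem:homotopy} concludes the proof.
\end{proof}

\section{Strict $\Z$-categories and augmented directed $\Z$-complexes model spectra}

\begin{paragr}
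A \emph{$\Z$-category} $C$ has a set $C_i$ of $i$-cells for each $i\in\Z$, with sources $s_j$, targets $t_j$, identities and compositions $\ast_j$, for $j<i$, subject to the usual axioms of strict $\infty$-categories. It is \emph{of dimension at most $n$} if all its cells of dimension $>n$ are identities. We write $C[k]$ for the $\Z$-category with $C[k]_i=C_{i-k}$.

Two cells $x$ and $y$ lie in the same \emph{component} if $s_jx=s_jy$ and $t_jx=t_jy$ for $j\ll0$. Every $\Z$-category is the disjoint union of its components, and it is \emph{connected} if it has exactly one. For $n\in\Z\cup\{\infty\}$, we denote by $\mathcal Z_n$ the category of connected $\Z$-categories of dimension at most $n$ and all strict functors between them.
\end{paragr}

\begin{paragr}\label{par:levels}
A \emph{based} $\Z$-category is a connected $\Z$-category $C$ with a chosen $0$-cell $x$. Its \emph{levels} are the $\infty$-categories
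\[
C^{(m)}=\Hom_C(s_{-m-1}x,t_{-m-1}x),\qquad m\ge0,
\]
whose $i$-cells are $(i-m)$-cells of $C$. The level $C^{(m)}$ is the Hom of $C^{(m+1)}$ between the objects $s_{-m-1}x$ and $t_{-m-1}x$. By connectedness, $C$ is the union of its levels. Thus a based $\Z$-category amounts to a sequence of $\infty$-categories, each identified with the Hom between two specified objects of the next, together with an object of the first. It has dimension at most $n$ if and only if each $C^{(m)}$ is an $(n+m)$-category.

The maps $SNC^{(m)}\to N\Sigma C^{(m)}\to NC^{(m+1)}$ define a prespectrum $\NN C=(NC^{(m)})_m$. A morphism of based $\Z$-categories is a \emph{level equivalence} if its image under $\NN$ is one.
\end{paragr}

\begin{thm}\label{thm:level}
Let $1\le n\le\infty$. The functor $\NN$, from based $\Z$-categories of dimension at most $n$ to prespectra, induces an equivalence between the localisations at the level equivalences. In particular, all the spaces of any $\Omega$-spectrum are the nerves of the levels of a single strict $\Z$-category, up to weak equivalence.
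\end{thm}

\begin{proof}
Let $X$ be a prespectrum. We construct, by induction and naturally in $X$, simplicial sets $Q_m$, Steiner complexes $K_m$ and maps
\[
X_m\xleftarrow{\ q_m\ }Q_m\xrightarrow{\ \eta_m\ }N\nu K_m .
\]
We set $Q_0=PX_0$, with the vertex given by paragraph~\ref{par:P}, and $K_0=\cC Q_0$. The map $q_0$ is $\gamma$ and $\eta_0$ is the unit. For the inductive step, put $Y=PSQ_m$ and
\[
Q_{m+1}=\Cyl(SQ_m\leftarrow Y\to PX_{m+1}),\qquad
K_{m+1}=\Cyl(\Sigma K_m\leftarrow\cC Y\to\cC PX_{m+1}).
\]
In the first span, the left arrow is $\gamma$ and the right arrow is the image under $P$ of $SQ_m\to SX_m\to X_{m+1}$. The second span is obtained from the first by applying $\cC$ and composing on the left with the morphism $\cC SQ_m\to\Sigma K_m$ adjoint to $SQ_m\to SN\nu K_m\to N\nu\Sigma K_m$. The map $\eta_{m+1}$ is given by paragraph~\ref{par:cyl}. The two ends of the first span map compatibly to $X_{m+1}$, and collapsing the cylinder gives $q_{m+1}$.

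The inclusions $SQ_m\to Q_{m+1}$ make $Q$ a prespectrum and $q\colon Q\to X$ a morphism. It is a level equivalence, because $Y\to SQ_m$ and $PX_{m+1}\to X_{m+1}$ are weak equivalences.

By Proposition~\ref{prop:cyl}(a), the Hom from $\bot$ to $\top$ in $\nu K_{m+1}$ is $\nu K_m$. So the $\tau_{n+m}\nu K_m$ are the levels of a based $\Z$-category $GX$ of dimension at most $n$, and the $\eta_m$ give a morphism $Q\to\NN GX$. We claim that it is a level equivalence. In level $0$ this is Theorem~\ref{thm:AM}(a). If it holds in level $m$, then
\[
SQ_m\to N\Sigma\tau_{n+m}\nu K_m=N\tau_{n+m+1}\nu\Sigma K_m
\]
is a weak equivalence by Proposition~\ref{prop:susp}. The two other terms of the span are nerves of posets, so Theorem~\ref{thm:AM}(a) and Proposition~\ref{prop:cyl}(b) give the claim in level $m+1$. We have obtained natural level equivalences $X\leftarrow Q\to\NN GX$. In particular $G$ preserves level equivalences.

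Suppose now that $X=\NN C$. We define natural $\infty$-functors $\rho_m\colon\nu K_m\to C^{(m)}$ such that $N(\rho_m)\eta_m=q_m$. Let $\rho_0$ correspond to $\gamma$ under the bijection of Theorem~\ref{thm:AM}(a). Given $\rho_m$, consider the $\infty$-functors
\[
\nu\Sigma K_m\xrightarrow{\ \Sigma\rho_m\ }\Sigma C^{(m)}\to C^{(m+1)}
\quad\text{and}\quad
\nu\cC PX_{m+1}\to C^{(m+1)},
\]
the second one corresponding to $\gamma$. Their composites with the two arrows out of $\nu\cC Y$ are equal, as both correspond to $Y\to SQ_m\to SX_m\to X_{m+1}$. Precomposing this common composite with the projection gives an $\infty$-functor on $\nu(\cC Y\otimes\cC\Lambda)$. By Lemma~\ref{lem:pushout}, these three $\infty$-functors define $\rho_{m+1}$. The relation $N(\rho_{m+1})\eta_{m+1}=q_{m+1}$ holds on the two ends by construction. It holds on $Y\times\Lambda$ because the Alexander--Whitney map commutes with the projections to $\cC Y$.

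The $\rho_m$ factor through the truncations and define a natural morphism $G\NN C\to C$. It is a level equivalence by the 2-out-of-3 property, which proves the theorem.
\end{proof}

\begin{paragr}\label{par:colimit}
We now remove the chosen cell. Let $\mathcal Z_{n,k}$ be the category of objects of $\mathcal Z_n$ endowed with a $(-k)$-cell $x$. Replacing $x$ by its source gives functors $\mathcal Z_{n,k}\to\mathcal Z_{n,k+1}$, and the forgetful functor
\[
\varinjlim_k\mathcal Z_{n,k}\to\mathcal Z_n
\]
is an equivalence of categories. Indeed, given $(C,x)$ and $(C',x')$, any functor $C\to C'$ sends $s_jx$ to $s_jx'$ for $j\ll0$, since $C'$ is connected.

To $(C,x)$ in $\mathcal Z_{n,k}$ we associate the $k$-fold desuspension of $\spe\NN(C[k],x)$. By Lemma~\ref{lem:pre}, the functors so defined for $k$ and $k+1$ agree up to a natural equivalence. They therefore assemble into a functor $\spe\colon\mathcal Z_n\to\Sp$. For any $0$-cell of $C$, we have $\pi_i\spe(C)=\varinjlim_m\pi_{i+m}NC^{(m)}$. We call \emph{stable equivalences} the morphisms inverted by $\spe$.
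\end{paragr}

\begin{thm}\label{thm:main}
For every $n\in\Z\cup\{\infty\}$, the functor $\spe\colon\mathcal Z_n\to\Sp$ is a localisation. In particular, connected strict $\Z$-categories model spectra.
\end{thm}

\begin{proof}
The category $\mathcal Z_{n,k}$ is isomorphic to that of based $\Z$-categories of dimension at most $n+k$. If $n+k\ge1$, then $\mathcal Z_{n,k}\to\Sp$ is a localisation by Theorem~\ref{thm:level} and Lemma~\ref{lem:pre}. We conclude by passing to the colimit over $k$.
\end{proof}

\begin{paragr}\label{par:Zcomplex}
Let $K$ be an unbounded chain complex with a submonoid of positive chains in each degree. The tables $(x_i^0,x^1_i)_{i\in\Z}$ of positive chains, vanishing for $i\gg0$ and such that $dx^\eps_{i+1}=x^1_i-x^0_i$, form a $\Z$-category by the formulas of paragraph~\ref{par:nu}. Two tables are in the same component when they agree in all low degrees. An \emph{augmented directed $\Z$-complex} is such a complex together with a chosen component, which we denote by $\nu K$. Morphisms are the chain maps preserving positivity and the chosen component.

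Bases, atoms and loop-freeness are defined as in paragraph~\ref{par:basis}. A \emph{finite Steiner $\Z$-complex} is an unbounded complex with a loop-free basis such that:
\begin{enumerate}
\item the basis is finite in each degree and empty in degrees $i\gg0$;
\item for $i\ll0$ it consists of two elements $\bot_i$ and $\top_i$, and $d\bot_i=d\top_i=\top_{i-1}-\bot_{i-1}$;
\item every basis element $b$ satisfies $\atom b^0_i=\bot_i$ and $\atom b^1_i=\top_i$ for $i\ll0$.
\end{enumerate}
A \emph{Steiner $\Z$-complex} is a complex with a basis which is a directed union of finite Steiner $\Z$-complexes spanned by subsets of that basis. We augment it by the component of its atoms. So a morphism of Steiner $\Z$-complexes is a chain map with non-negative matrices which fixes $\bot_i$ and $\top_i$ for $i\ll0$.

If $K$ is a Steiner complex, we obtain a Steiner $\Z$-complex $\Sigma^\infty K$ by adding $\bot_i$ and $\top_i$ for all $i<0$, with $dz=e(z)(\top_{-1}-\bot_{-1})$ for $z\in K_0$. We write $\Sigma^{\infty-m}K$ for this complex with degrees lowered by $m$ and the same differential, so that $\Sigma^{\infty-m}K=\Sigma^{\infty-m-1}\Sigma K$. Every finite Steiner $\Z$-complex is of the form $\Sigma^{\infty-m}K$ with $K$ finite: take for $K$ its part in degrees $\ge-m$, for $m$ large.
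\end{paragr}

\begin{thm}\label{thm:complexes}
The functor $K\mapsto\spe(\nu K)$, from augmented directed $\Z$-complexes to $\Sp$, is a localisation. So is its restriction to Steiner $\Z$-complexes.
\end{thm}

\begin{proof}
Arguing as in paragraph~\ref{par:colimit}, it is enough to treat complexes endowed with a $0$-cell of $\nu K$. We use the proof of Theorem~\ref{thm:level} for $n=\infty$. For a prespectrum $X$, the inclusions $\Sigma K_m\subset K_{m+1}$ allow us to form the Steiner $\Z$-complex $K(X)=\bigcup_m\Sigma^{\infty-m}K_m$. A table of $\nu K(X)$ has entries $(\bot_i,\top_i)$ in all low degrees, so it comes from a cell of some $\nu K_m$. Hence $\nu K(X)=GX$, and $\NN\nu K(X)$ is related to $X$ by natural level equivalences.

Now let $X=\NN\nu L$. Since $K_m=\lambda\nu K_m$, there is a unique linear map $K_m\to L$, lowering degrees by $m$, which sends the top entry of each cell $x$ to the top entry of $\rho_m(x)$. These maps are compatible, and define a natural morphism $K(X)\to L$. Its image under $\nu$ is the level equivalence $GX\to\nu L$. We conclude by Lemma~\ref{lem:pre}.
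\end{proof}

\section{Steiner $\Z$-complexes and quasi-isomorphisms}

The following result will be proved in Section~\ref{sec:homology}.

\begin{thm}\label{thm:homology}
For every Steiner complex $K$, the counit $\cC N\nu K\to K$ is a quasi-isomorphism.
\end{thm}

\begin{coro}\label{coro:homology}
For a Steiner $\Z$-complex $K$, the integral homology of the spectrum $\spe(\nu K)$ is the homology of the chain complex $K$. A morphism of Steiner $\Z$-complexes is a quasi-isomorphism if and only if it induces an isomorphism on the homology of the associated spectra.
\end{coro}

\begin{proof}
Choose a $0$-cell of $\nu K$. To a simplex $\On p\to(\nu K)^{(m)}$ associate the top entry of the image of the $p$-dimensional atom of $\On p$. This element of $K_{p-m}$ does not change when the simplex is replaced by its suspension in the next level. We get maps $H_i\spe(\nu K)\to H_iK$, natural for the morphisms preserving the chosen cell, and any morphism is of this kind for suitable choices. Both sides commute with directed unions, so we may assume that $K=\Sigma^{\infty-m}L$. For $j$ large, the level $(\nu K)^{(j)}$ is then $\nu\Sigma^{j-m}L$, and Theorem~\ref{thm:homology} applies.
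\end{proof}

\begin{thm}\label{thm:local}
The localisation of the category of Steiner $\Z$-complexes at the quasi-isomorphisms is the $(\infty,1)$-category of $H\Z$-local spectra. In particular it contains the bounded below spectra as a full subcategory.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:complexes} and Corollary~\ref{coro:homology}, it is the localisation of $\Sp$ at the homology isomorphisms. The latter is the category of $H\Z$-local spectra, and bounded below spectra are $H\Z$-local~\cite{Bousfield}.
\end{proof}

The resolution used so far does not preserve finiteness, so the finite case needs a different argument.

\begin{paragr}\label{par:F}
Let $\St$ be the category of finite Steiner complexes and $\F$ its localisation at the quasi-isomorphisms. Every $0\to K$ is a cofibration. By Lemma~\ref{lem:pushout}, cofibrations are stable under pushout, and so are those which are quasi-isomorphisms, since a pushout does not change the cokernel. Any morphism $K\to L$ factors as a cofibration followed by a quasi-isomorphism,
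\[
K\to\Cyl(K\xleftarrow{\,1\,}K\to L)\to L .
\]
So $\St$ is a category of cofibrant objects in the sense of Brown~\cite{Brown}. We use the following consequences (see~\cite[\S7.5]{Cisinski} for the dual statements). Every morphism of $\F$ is of the form $w^{-1}f$, with $w$ and $f$ in $\St$ and $w$ a quasi-isomorphism. The $(\infty,1)$-category $\F$ has finite colimits. A functor from $\F$ to a finitely cocomplete $(\infty,1)$-category preserves them as soon as its restriction to $\St$ preserves the initial object and the pushouts along cofibrations.

In particular the forgetful functor $\F\to\mathcal D(\Z)$ is conservative and preserves pushouts. Hence it also reflects them.

The category of finite Steiner $\Z$-complexes is equivalent to the colimit of the sequence $\St\xrightarrow{\Sigma}\St\xrightarrow{\Sigma}\cdots$. Its localisation at the quasi-isomorphisms is therefore the colimit $\F_\infty$ of $\F\xrightarrow{\Sigma}\F\xrightarrow{\Sigma}\cdots$.
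\end{paragr}

\begin{lemma}\label{lem:stable}
The $(\infty,1)$-category $\F_\infty$ is stable, and $K\mapsto\spe(\nu K)$ induces an exact and conservative functor $\Phi$ from $\F_\infty$ to finite spectra.
\end{lemma}

\begin{proof}
The complex $\Z=\cC\Delta^0$ is terminal in $\St$, hence in $\F$. Let $M$ be a half of $\Cyl(\Z\leftarrow K\to\Z)$. Then $M\to\Z$ is a quasi-isomorphism, and $\Sigma K$ is naturally the pushout of the injection $K\otimes\bullet\to M$ along $K\to\Z$. This square is a pushout in $\mathcal D(\Z)$, hence in $\F$. So $\Sigma$ induces the functor $K\mapsto\Z\amalg_K\Z$ of $\F$. This functor factors through the category $\F_*$ of pointed objects, on which it induces the suspension. Thus $\F_\infty$ is the Spanier--Whitehead category of $\F_*$, which is stable~\cite[\S C.1.1]{Lurie}.

By Proposition~\ref{prop:susp}, the spectrum $\spe(\nu\Sigma^{\infty-m}K)$ is a desuspension of the suspension spectrum of $N\nu\Sigma K$, so it is bounded below. By Corollary~\ref{coro:homology} it is finite when $K$ is finite, and a morphism of finite Steiner $\Z$-complexes induces an equivalence of spectra if and only if it is a quasi-isomorphism. Hence $\Phi$ is well defined. It is conservative because every morphism is a fraction.

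The functor $\Phi$ sends the zero object $\Sigma^\infty\Z$ to zero. Since $\Sigma$ preserves pushouts in $\F$, it remains to see that each functor $K\mapsto\Phi(\Sigma^{\infty-m}K)$ on $\F$ preserves pushouts. Regard it as a functor to spectra under $\Phi(\Sigma^{\infty-m}0)$. By paragraph~\ref{par:F}, we need only consider a pushout along a cofibration of $\St$. By Theorem~\ref{thm:homology}, for each $j$ the image of such a square under $\cC N\nu\Sigma^j$ is a pushout in $\mathcal D(\Z)$. So its image under $N\nu\Sigma^j$ gives a pushout of suspension spectra, and we conclude by passing to the colimit over $j$.
\end{proof}

\begin{thm}\label{thm:finite}
The localisation of the category of finite Steiner $\Z$-complexes at the quasi-isomorphisms is equivalent, through $\Phi$, to the $(\infty,1)$-category of finite spectra.
\end{thm}

\begin{proof}
Let $\mathbb S=\Sigma^\infty\Sigma0$, so that $\Phi\mathbb S$ is the sphere spectrum. For $i=j-m$, the $i$-fold suspension $\mathbb S^i$ of $\mathbb S$ in $\F_\infty$ is $\Sigma^{\infty-m}\Sigma^{j+1}0$. We first show that
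\[
\pi_0\operatorname{Map}_{\F_\infty}(\mathbb S^i,K)\to\pi_i\Phi K
\]
is bijective for all $i$ and $K$.

Let $\alpha\in\pi_i\Phi K$. For $m$ large we have $K=\Sigma^{\infty-m}L$, and $\alpha$ comes from $\pi_jN\nu L$, where $j=i+m\ge1$. By simplicial approximation it is represented by a map $Y\to N\nu L$, where $Y=\Sd^k\partial\Delta^{j+1}$ and $k\ge1$. As $Y$ is the nerve of a finite poset, the adjoint $f\colon\cC Y\to L$ is a morphism of $\St$. The last vertex map and the collapses of last faces give weak equivalences
\[
Y\to\partial\Delta^{j+1}\to S\partial\Delta^j\to\dots\to S^{j+1}\varnothing,
\]
hence a quasi-isomorphism $w\colon\cC Y\to\Sigma^{j+1}0$ in $\St$. The unit $Y\to N\nu\cC Y$ is a weak equivalence, so it represents a generator of $\pi_i\Phi(\Sigma^{\infty-m}\cC Y)\cong\Z$. It follows that $\Phi(fw^{-1})=\pm\alpha$. This proves surjectivity.

Let $f\colon\mathbb S^i\to K$ be such that $\Phi f=0$. Let $C$ be its cofibre and $g\colon C\to\mathbb S^{i+1}$ the connecting morphism. Then $\Phi g$ has a section, which is of the form $\Phi u$ by surjectivity. By conservativity $gu$ is invertible, and therefore $f=0$. This proves injectivity.

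Let $\F'$ be the stable subcategory of $\F_\infty$ generated by $\mathbb S$. By exactness, $\operatorname{Map}(K',K)\to\operatorname{Map}(\Phi K',\Phi K)$ is an equivalence for $K'$ in $\F'$ and arbitrary $K$. In particular $\Phi$ restricts to an equivalence from $\F'$ to finite spectra. For any $K$ we can thus choose $K'$ in $\F'$ and an equivalence $\Phi K'\to\Phi K$. It lifts to a morphism $K'\to K$, which is invertible by conservativity. Hence $\F'=\F_\infty$.
\end{proof}

\section{Pointed $\Z$-categories model chain complexes}

\begin{paragr}
A $\Z$-category is \emph{pointed} if it is endowed with a functor from the terminal $\Z$-category, that is, with an $i$-cell $o_i$ for each $i\in\Z$ such that $o_{i+1}$ is the identity of $o_i$. This is much stronger than being based.
\end{paragr}

\begin{thm}\label{thm:pointed}
The localisation of the category of pointed connected $\Z$-categories at the stable equivalences is $\mathcal D(\Z)$.
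\end{thm}

\begin{proof}
Let $C$ be pointed and connected. By the Eckmann--Hilton argument, the law $x+y=x\ast_jy$, for $j\ll0$, does not depend on $j$ and makes $C$ a commutative monoid object. Its levels $A_m$ with respect to $o_0$ are submonoids.

Group completion of commutative monoids preserves a fibre product $M\times_RM'$ of two split epimorphisms. Indeed, inverting the elements of $R$, which act through the sections, is a filtered colimit; and when $R$ is a group, $M$ and $M'$ are the products of $R$ with the kernels. Sources and targets are split epimorphisms, so group completion preserves the monoids of composable families of cells. We thus get abelian group objects $C^{\gp}$ and $A_m^{\gp}$. Moreover $\B(A^{\gp})=(\B A)^{\gp}$ for any commutative monoid object $A$ in $r$-categories.

Write $\beta A$ for the $\infty$-category with one object and with $A$ as endomorphisms. For $A$ of finite dimension, $\B\beta A$ is the diagonal of the nerves of the monoids $(\B A)_q$. A commutative monoid and its group completion have weakly equivalent nerves, by Quillen's Theorem~A, the relevant comma category being filtered. By Theorem~\ref{thm:AM}(c), $\beta A\to\beta A^{\gp}$ is a Thomason equivalence. This extends to any dimension by taking the union of the skeleta. Since $\Sigma A_m\to A_{m+1}$ factors through $\beta A_m$, and likewise after group completion, the morphism $(NA_m)_m\to(NA_m^{\gp})_m$ induces an isomorphism on stable homotopy groups.

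Abelian group objects in $\infty$-categories are equivalent to chain complexes in non-negative degrees~\cite{Bourn}: a complex $L$ corresponds to the $\infty$-category of all its tables, with no condition of positivity or augmentation. The nerve of the latter is $p\mapsto\Hom(\cC\Delta^p,L)$, whose homotopy groups are $H_*L$ by the Dold--Kan theorem. Applying this level by level, connected abelian group objects in $\Z$-categories are equivalent to unbounded complexes, and their stable equivalences are the quasi-isomorphisms. The complex of $C^{\gp}$ is the colimit of the shifted complexes of the $A_m^{\gp}$, so $(NA_m^{\gp})_m\to\NN C^{\gp}$ also induces an isomorphism on stable homotopy groups. Hence $C\to C^{\gp}$ is a natural stable equivalence, and it is an isomorphism for group objects. The theorem follows.
\end{proof}

\section{The homology of a Steiner complex}\label{sec:homology}

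This section is devoted to the proof of Theorem~\ref{thm:homology}. We filter the nerve $\B\nu K$ according to the total composite of a simplex, and show that only the atoms contribute.

\medskip
\emph{We fix a finite Steiner complex $K$ whose basis has maximal degree $r\ge 0$.}

\begin{paragr}\label{par:simple}
Let $0\le j\le r$. A cell $x$ of $\nu K$ is \emph{$j$-simple} if there is a finite family $Y$ of basis elements of degree $\ge j$, a priori with repetitions, such that
\[
x^\eps_i=\sum_{y\in Y}\atom y^\eps_i\qquad\text{for all }i\ge j\text{ and }\eps=0,1 .
\]
This family is unique, by descending induction on the degree. Every cell is $r$-simple, a $j$-simple cell is $(j+1)$-simple, and the $0$-simple cells are the atoms. A composite of $j$-simple cells along a dimension $<j$ is $j$-simple, and the families add up.

Let $j<r$ and let $x$ be $(j+1)$-simple, with family $Y$. For a subfamily $I$ of $Y$ we put
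\[
u_I=x^0_j+\sum_{y\in I}\bigl(\atom y^1_j-\atom y^0_j\bigr),
\]
so that $u_\varnothing=x^0_j$ and $u_Y=x^1_j$. Let $\Lat(x)$ be the poset of those $I$ for which $u_I$ is positive. All the $u_I$ have the same boundary, or the same augmentation if $j=0$. So for $I$ in $\Lat(x)$, the chain $u_I$ is the top entry of a $j$-cell. The factorisations $x=x_p\ast_j\dots\ast_jx_1$ into $(j+1)$-simple cells correspond bijectively to the chains $\varnothing=I_0\subset\dots\subset I_p=Y$ in $\Lat(x)$, the family of $x_l$ being $I_l\setminus I_{l-1}$.
\end{paragr}

\begin{lemma}\label{lem:lattice}
The entries of the cells of $\nu K$ have all their coefficients in $\{0,1\}$. If $x$ is $(j+1)$-simple with family $Y$, then:
\begin{enumerate}
\item[(a)] $Y$ has no repetitions;
\item[(b)] $\Lat(x)$ is the lattice of the subsets of $Y$ which are closed under taking predecessors for $\to_j$;
\item[(c)] $x$ is $j$-simple if and only if there is no relation $\to_j$ in $Y$.
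\end{enumerate}
\end{lemma}

\begin{proof}
Call a chain \emph{reduced} if its coefficients are $0$ or $1$. Entries of degree $0$ are reduced, by unitality. Assume that the entries of degree $j$ of all cells are reduced, and let $x$ be $(j+1)$-simple with family $Y$. Consider
\[
w=x^0_j+\sum_{y\in Y}\atom y^1_j=x^1_j+\sum_{y\in Y}\atom y^0_j .
\]
Say that $y$ \emph{produces} a basis element $z$ if $z$ occurs in $\atom y^1_j$, and that it \emph{consumes} $z$ if $z$ occurs in $\atom y^0_j$. By loop-freeness we can order $Y$ totally so that, for each $z$, all producers of $z$ come before all consumers of $z$. As $I$ runs through the initial segments, the coefficient of $z$ in $u_I$ first rises to its coefficient in $w$ and then falls to its coefficient in $x^1_j$. So these $u_I$ are positive. They are then entries of cells, hence reduced, and therefore $w$ is reduced.

Since no $\atom y^1_j$ is zero, (a) follows. Applied to the $(j+1)$-cells, it shows that all the entries of degree $j+1$ are reduced, which completes the induction.

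As $w$ is reduced, each $z$ in its support is consumed at most once. Moreover it either occurs in $x^0_j$ or has a unique producer, and not both. So $u_I$ is positive if and only if $I$ contains the producer of every element consumed in $I$ that has one. This is (b). Finally, $x$ is $j$-simple if and only if $x^0_j-\sum_Y\atom y^0_j$ is positive, that is, if and only if no consumed element has a producer. This is (c).
\end{proof}

\begin{paragr}\label{par:T}
For a cell $x$, set $A_0(x)=\nu K$ and $A_j(x)=\Hom(s_{j-1}x,t_{j-1}x)$ for $0<j\le r$. We define the \emph{composite} $[\sigma]\in\nu K$ of a simplex $\sigma$ of $\B A_j(x)$ by descending induction on $j$. For $j=r$, the simplex $\sigma$ is itself a cell. For $j<r$ and $\sigma=(a_0,\dots,a_p;\sigma_1,\dots,\sigma_p)$ we put $[\sigma]=[\sigma_p]\ast_j\dots\ast_j[\sigma_1]$, which means $a_0$ if $p=0$.

The \emph{size} of a cell $x$ is the vector whose $i$-th coordinate is the sum of the coefficients of $x^0_i+x^1_i$. We order sizes lexicographically, starting from degree $r$. Degeneracies preserve composites. \emph{A face of $\sigma$ either has the same composite as $\sigma$, or has a composite whose size in degrees $>j$ is strictly smaller.} Indeed, this part of the size is additive for $\ast_j$. A face operator first takes a face of each $\sigma_l$, to which the inductive hypothesis applies. It then either composes two factors, which preserves the composite by the interchange law, or deletes an outer factor. The latter lowers the size unless the composite of that factor is a $j$-cell, in which case the total composite is unchanged.

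Let $T_j(x)$ be the pointed simplicial set formed by a base point and the simplices of $\B A_j(x)$ with composite $x$, the faces that change the composite being sent to the base point. It is $S^0$ if $x$ is a $j$-cell, and in particular if $j=r$. By the previous discussion, for $j<r$ it is the diagonal of the simplicial object
\begin{equation}\label{eq:bar}
p\longmapsto\bigvee_{x=x_p\ast_j\dots\ast_jx_1}T_{j+1}(x_1)\wedge\dots\wedge T_{j+1}(x_p).
\end{equation}
Here the inner faces are given by composition. An outer face deletes the outer factor if the corresponding cell is a $j$-cell, and is constant otherwise. More generally, if $x$ and $x'$ are composable along a dimension $l<j$, composition induces a map
\[
\mu\colon T_j(x)\wedge T_j(x')\to T_j(x'\ast_lx).
\]
\end{paragr}

\begin{prop}\label{prop:spheres}
Let $0\le j\le r$.
\begin{enumerate}
\item[(a)] If $x$ is not $j$-simple, then $T_j(x)$ is weakly contractible.
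\item[(b)] If $x$ is $j$-simple, then $T_j(x)$ is weakly equivalent to a sphere of dimension $\sum(|y|-j)$, where $y$ runs through the family of $x$.
\item[(c)] If $x$ and $x'$ are $j$-simple, then $\mu$ is a weak equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
This is clear for $j=r$. Assume it for $j+1$. By (a) for $j+1$, we may restrict the wedge in~\eqref{eq:bar} to the factorisations into $(j+1)$-simple cells. These span a simplicial subobject, and its inclusion is a weak equivalence for each $p$. If $x$ is not $(j+1)$-simple, there is no such factorisation and $T_j(x)$ is weakly contractible.

Suppose that $x$ is $(j+1)$-simple, with family $Y$. Let $F(x)$ be the quotient of the nerve of $\Lat(x)$ by the union of the nerves of $\Lat(x)\setminus\{\varnothing\}$ and $\Lat(x)\setminus\{Y\}$. By paragraph~\ref{par:simple}, its simplices other than the base point are precisely the remaining factorisations. By (c) for $j+1$, composition maps each remaining summand of~\eqref{eq:bar} to $T_{j+1}(x)$ by a weak equivalence. These maps commute with the simplicial operators, so
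\begin{equation}\label{eq:split}
T_j(x)\simeq F(x)\wedge T_{j+1}(x).
\end{equation}

Assume that $x$ is not $j$-simple. By Lemma~\ref{lem:lattice}, the set $Y_0$ of the elements of $Y$ without predecessor is neither empty nor equal to $Y$. The inequalities $I\supset I\cap Y_0\subset Y_0$ show that $\Lat(x)\setminus\{\varnothing,Y\}$ is contractible. The posets $\Lat(x)$, $\Lat(x)\setminus\{\varnothing\}$ and $\Lat(x)\setminus\{Y\}$ are contractible too, as each has a least or a greatest element. So $F(x)$ is weakly contractible, which proves (a).

If $x$ is $j$-simple, then $\Lat(x)$ is the lattice of all subsets of $Y$. So $F(x)$ is the cube $(\Delta^1)^Y$ modulo its boundary, and (b) follows from~\eqref{eq:split}.

In the situation of (c), the cell $x'\ast_lx$ is $j$-simple and its family is the disjoint union of those of $x$ and $x'$. Thus $F(x'\ast_lx)\cong F(x)\wedge F(x')$. By the interchange law, the zig-zag~\eqref{eq:split} identifies $\mu$ with the smash product of this isomorphism and of the map $\mu$ for $j+1$. This proves (c).
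\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Both sides commute with directed unions, so we may assume that $K$ is finite. We argue by induction on the number of basis elements, the case $K=0$ being trivial. Let $b$ be a basis element of maximal degree $r$ and let $K'$ be spanned by the other ones. By the five lemma, it is enough to show that
\begin{equation}\label{eq:rel}
H_*(N\nu K,N\nu K')\to H_*(K/K')=\Z b
\end{equation}
is an isomorphism.

A simplex of $\B\nu K$ lies in $\B\nu K'$ if and only if its composite lies in $\nu K'$, since entries of degree $r$ add up under composition. By Lemma~\ref{lem:lattice}, there are finitely many cells outside $\nu K'$. List them by non-decreasing size, and add successively to $\B\nu K'$ the simplices having each of them as composite. By paragraph~\ref{par:T}, this is a filtration by simplicial subsets whose successive quotients are the $T_0(x)$. The only $0$-simple cell outside $\nu K'$ is $\atom b$. By Proposition~\ref{prop:spheres}, one quotient is an $r$-sphere and all the others are weakly contractible. By Theorem~\ref{thm:AM}(c), the source of~\eqref{eq:rel} is therefore $\Z$, concentrated in degree $r$.

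Finally, the atom $\atom b$ defines a morphism $\Sigma^r\Z\to K$. Its composite with the collapse $\cC\Delta^r\to\cC S^r\Delta^0=\Sigma^r\Z$ is an $r$-simplex of $N\nu K$ whose faces lie in $N\nu K'$. This simplex is a relative cycle which maps to $b$. So~\eqref{eq:rel} is a surjection from $\Z$ to $\Z$, hence an isomorphism.
\end{proof}

\end{document}
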